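\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Edge labels and crossing geodesics]{Negative edge labels and non-canonical crossing geodesics in alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic alternating knots for which, in every reduced alternating diagram, a definite fraction of the edge labels have negative imaginary part and a definite fraction of the crossing geodesics are not edges of the canonical decomposition. This disproves a conjecture of Thistlethwaite and Tsvietkova and a conjecture of Sakuma and Weeks.
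\end{abstract}

\maketitle

\section{Overview}

This article concerns the position of the crossing geodesics in a hyperbolic alternating knot complement. Thistlethwaite and Tsvietkova \cite{TT} proved that the vertical arc at each crossing of a reduced alternating diagram is homotopic to a geodesic, and they encoded the hyperbolic structure in complex numbers attached to the diagram. The cusps are normalised so that a meridian is translation by $1$. A crossing then carries a label $w$, where $-\log|w|$ is the length of its geodesic between the cusps. An edge carries two labels, one on each side. These differ by $1$, and they record the translation along the cusp from one crossing geodesic to the next. By \cite[Theorem 3.1]{TT}, an edge label in a region with three or more sides is never zero. A further constraint was proposed there.

\begin{conj}[{\cite[Conjecture 3.2]{TT}}]\label{c:TT}
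In a reduced alternating diagram of a hyperbolic link, no edge label has negative imaginary part.
\end{conj}

In other words, the crossing geodesics should meet the cusp torus in the order that the diagram suggests. An older conjecture compares them with the canonical cell decomposition of Epstein and Penner \cite{EP}.

\begin{conj}[{Sakuma and Weeks \cite[\S III.1]{SW}}]\label{c:SW}
In a reduced alternating diagram of a hyperbolic link, the arc at each crossing is isotopic to an edge of the canonical decomposition.
\end{conj}

Conjecture \ref{c:SW} holds for some symmetric families \cite{SW} and for two-bridge links; see \cite{ASWY,Gu} and Futer's appendix to \cite{GF}. Tsvietkova \cite{Ts} gave conditions on the labels, including sign conditions on imaginary parts, under which the crossing arcs are edges of a geodesic triangulation. The non-degeneracy of the standard triangulations of alternating knots is proved in \cite{GMT,SY}, and the label method is extended to other manifolds and representations in \cite{KPT,PT}. We know of no earlier counterexample to either conjecture.

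We show that both conjectures are false, and that they cannot be repaired by restricting to knots, by choosing the diagram well, or by allowing a vanishing proportion of exceptions.

\begin{thm}\label{t:main}
There exist $\varepsilon>0$ and infinitely many hyperbolic alternating knots $K$ with the following property. If $D$ is any reduced alternating diagram of $K$, and $n$ is its number of crossings, then
\begin{enumerate}
\item[(i)] at least $\varepsilon n$ edges of $D$ have labels with imaginary part less than $-\varepsilon$;
\item[(ii)] at least $\varepsilon n$ crossing geodesics of $D$ are not edges of the canonical decomposition of $S^3-K$, and the labels of these crossings satisfy $|w|<\frac18$.
\end{enumerate}
\end{thm}

The idea is as follows. In an alternating diagram, the handedness of a twist region is dictated by its position. In \S 2 we describe two configurations, each involving two long twist regions, in which the conjectures come arbitrarily close to failing; it is this handedness that saves them. In \S 3 we show that a sum of many copies of one tangle behaves like a long twist region, with handedness given by the real part of a cusp shape. In \S 4 we find an alternating tangle for which this handedness is the opposite of the one that the diagram dictates. The knots are assembled in \S 5, and their other diagrams are treated in \S 6.

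Several of the tools are borrowed. Belted sums are due to Adams \cite{Ad85}, and were applied to sums of tangles by Futer, Kalfagianni and Purcell \cite{FKP}. The polyhedra of \S 4 are deformations of those of Agol and D.~Thurston \cite[Appendix]{La}. The use of Markov triples and isometric hemispheres in \S 2 goes back to J{\o}rgensen; see \cite{ASWY}.

\section{Labels and traces}

Diagrams are drawn on the $2$--sphere, and are reduced, prime and alternating. We colour regions as in \cite{TT}: on travelling along an edge from an underpass to an overpass, one has a black region on the right. A twist region with black bigons is then right-handed. The \emph{white graph} has a vertex for each white region and an edge for each crossing. It is loopless and $2$--connected, and every such plane graph with at least two edges determines a diagram. A bundle of consecutive parallel edges represents a right-handed twist region.

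Meridians are oriented by the right-hand rule. We identify the universal cover of a hyperbolic link complement with $\mathbb H^3$ so that, whenever a meridian acts as
\[ M=\begin{bmatrix}1&1\\0&1\end{bmatrix}, \]
the longitude acts as a translation with positive imaginary part. This is the convention of \cite[\S\S 3, 5]{TT}. Since the Wirtinger relations are conjugations, the holonomy lifts to $\mathrm{SL}_2(\mathbb C)$ with all meridians of trace $2$. We always use this lift.

Let $E$ be an oriented edge of a region $R$. Lift $R$ to an ideal polygon so that the meridian of $E$ is $M$, and let $z_1,\infty,z_2$ be consecutive vertices in the direction of $E$. The edge label is $u_R=z_2-z_1$. If $R$ is black and $S$ is the white region across $E$, then
\begin{equation}\label{e:edge}
u_R-u_S=1 .
\end{equation}
The vertices of the polygon are pairwise distinct \cite[Propositions 1.2 and 2.1]{TT}. They are fixed points of meridians, so the labels can be read from the holonomy.

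We also allow extra components. Thicken an arc in the projection sphere vertically to a disc whose boundary passes above and below the diagram, and call this boundary a \emph{vertical circle}. Suppose that a hyperbolic link is obtained by adding vertical circles to a hyperbolic alternating link. We define labels from its holonomy in the same way, in any part of the diagram that the circles avoid. The vertices remain distinct, because meridians that fail to commute in the smaller link group fail to commute in the larger one. The two lemmas below apply in this setting too.

The parabolics of trace $2$ that fix $z\in\mathbb C$ are the matrices
\[ P(z,\alpha)=I-\alpha\begin{bmatrix}z&-z^2\\1&-z\end{bmatrix},\qquad \alpha\neq0 . \]
If $P(z,\alpha)$ is a meridian, the horoball at $z$ has diameter $1/|\alpha|$. If moreover $z$ is the end of a crossing geodesic from $\infty$, the crossing label is $\pm1/\alpha$. Multiplying matrices gives
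\begin{align}
\tr\big(MP(z,\alpha)\big)&=2-\alpha, \label{e:t1}\\
\tr\big(P(z,\alpha)P(z',\beta)\big)&=2-\alpha\beta(z-z')^2, \label{e:t2}\\
\tr\big(P(z,\alpha)P(0,\beta)M\big)&=2-\alpha-\beta-\alpha\beta z^2-\alpha\beta z, \label{e:t3}\\
\tr\big(MP(0,\beta)P(z,\alpha)\big)&=2-\alpha-\beta-\alpha\beta z^2+\alpha\beta z. \label{e:t4}
\end{align}

\begin{defn}
A \emph{belt across} a region $F$ is a vertical circle $C$ whose arc meets the diagram twice, once on entering $F$ and once on leaving it. Its twice-punctured disc has fundamental group generated by meridians $A,B$ such that $AB$ represents $C$. We write $X(C)$ for a square root of $2-\tr(AB)$.
\end{defn}

\begin{lemma}\label{l:edge}
Let $E$ be an edge between a black region $R$ and a white region $S$, neither a bigon. Let $C_R$ be the belt across $R$ that meets the two edges of $R$ adjacent to $E$, and define $C_S$ likewise. Then
\[ X(C_S)\,u_R=\pm X(C_R)\,(u_R-1). \]
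\end{lemma}

\begin{proof}
Direct the two strands that cross the ends of $E$ from $R$ towards $S$. In the lift of $R$ their meridians are $P(z_1,\alpha_1)$ and $P(z_2,\alpha_2)$, where $z_2-z_1=u_R$. The product of these represents $C_R$, so \eqref{e:t2} gives $X(C_R)^2=\alpha_1\alpha_2u_R^2$. In the lift of $S$, each of the two crossing geodesics is replaced by its image under a translation. Conjugation by a translation does not change $\alpha_i$, so $X(C_S)^2=\alpha_1\alpha_2u_S^2$. Now apply \eqref{e:edge}.
\end{proof}

For the second configuration, let $c$ be a crossing joining white regions $a$ and $b$. Suppose that there is a third white region $o$ such that
\begin{equation}\tag{$*$}
\text{every path from $a$ to $b$ in the white graph, other than $c$, passes through $o$.}
\end{equation}
The two black regions $R,R'$ at $c$ then share edges $Z,Z'$ with $o$. Name $a$ and $b$ so that the overpass at $c$ runs between $R$ and $a$ on one side of the crossing, and direct it from that side to the other. Let $C_a$ and $C_b$ be the belts across $R$ from $a$ to $o$ and from $b$ to $o$, and put $X=X(C_a)$, $Y=X(C_b)$.

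\begin{lemma}\label{l:cross}
Place the overpass at $\infty$, with meridian $M$, and the other end of the crossing geodesic of $c$ at $0$. There is a number $W$ with
\begin{equation}\label{e:markov}
X^2+Y^2+W^2=XYW
\end{equation}
such that the points
\[ 0,\qquad z=-\frac{Y}{XW},\qquad z'=\frac{X}{YW} \]
are centres of horoballs of diameters $|W|^{-2}$, $|X|^{-2}$, $|Y|^{-2}$ respectively. The point $z$ is the vertex corresponding to $Z$ in the lift of $R$.
\end{lemma}

\begin{proof}
Direct the underpass and the edges $Z,Z'$ from the side of $a$ to the side of $b$ as well. With base point above the diagram, let $M,A,A'$ be the Wirtinger meridians of the overpass, $Z$ and $Z'$. Let $B,B'$ be those of the edges of the underpass lying on $R,R'$. We may assume that $B=P(0,\beta)$.

As $R$ is black, it lies to the right of the overpass. The path from the top of the overpass to the crossing arc is therefore half a positive meridian if it goes round the side of $R$, and half a negative meridian if it goes round the side of $R'$. Hence $B'$ fixes $-1$, and the Wirtinger relation at $c$ reads $BM=MB'$. The product of the four meridians met by the circle through $R,b,R',o$ is trivial, and likewise for the circle through $R,a,R',o$. The relation at $c$ determines the order of multiplication, and we obtain
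\begin{equation}\label{e:conway}
ABMA'=I=AMB'A' .
\end{equation}

Write $A=P(z,\alpha)$ and $MA'M^{-1}=P(z',\alpha')$. The products $AM$ and $AB$ represent $C_a$ and $C_b$, so $\alpha=X^2$ and $\alpha\beta z^2=Y^2$. Define $W=-Y/(Xz)$; then $\beta=W^2$. By \eqref{e:conway} we have $\tr(ABM)=2$, and \eqref{e:t3} turns this into \eqref{e:markov}.

Equation \eqref{e:conway} also gives $\tr(MA')=\tr(AB)$, $\tr(B'A')=\tr(AM)$ and $\tr(MB'A')=2$. Conjugate by $M$ and apply \eqref{e:t1}, \eqref{e:t2}, \eqref{e:t4}. We find $\alpha'=Y^2$, $\alpha'\beta z'^2=X^2$ and $X^2+Y^2+W^2=Y^2W^2z'$. Thus $z'=X/(YW)$.
\end{proof}

\begin{cor}\label{c:cover}
Suppose that the link in Lemma \ref{l:cross} is a knot, and that
\begin{equation}\label{e:crit}
|W|^2-|X|^2-|Y|^2>2\,\big|\Im(X\overline Y)\big| .
\end{equation}
Then the crossing geodesic of $c$ is not an edge of the canonical decomposition.
\end{cor}

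\begin{proof}
The canonical decomposition is dual to the Ford domain. So if the geodesic from $\infty$ to $0$ is an edge, some point is equidistant from the horoballs at $\infty$ and $0$ and no closer to any other horoball. The points closer to a horoball of diameter $h$ than to the horoball at $\infty$ form the open half-ball of radius $\sqrt h$ about its centre. After multiplying coordinates by $W$, it is therefore enough to cover the unit hemisphere by the open half-balls with centres $-Y/X$, $X/Y$ and radii $|W/X|$, $|W/Y|$.

Let $\delta$ be the left side of \eqref{e:crit}. The point of the unit hemisphere above $\zeta$ lies outside the first half-ball if and only if $2\Re(\zeta X\overline Y)\ge\delta$. It lies outside the second if and only if $-2\Re(\zeta\overline XY)\ge\delta$. Since $|\zeta|\le1$, adding these inequalities would give $4|\Im(X\overline Y)|\ge2\delta$, contrary to \eqref{e:crit}.
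\end{proof}

\section{The geometry of a long sum of tangles}

Let $N$ be the complement of a hyperbolic link $L\cup C_1\cup\dots\cup C_r$, where the $C_j$ are belts bounding disjoint twice-punctured discs $\Delta_j$. The discs may be taken totally geodesic \cite{Ad85}. Let $\mu_j,\lambda_j$ be the meridian and longitude of $C_j$. We use the hyperbolic Dehn surgery theorem in the following form; see \cite[Chapter 5]{Th} and \cite[\S 4]{NZ}.

\begin{thm}\label{t:NZ}
There is a holomorphic family of representations $\rho_\ell$ of $\pi_1N$, for $\ell=(\ell_1,\dots,\ell_r)$ near $0$ in $\mathbb C^r$, with the following properties.
\begin{enumerate}
\item[(a)] $\rho_0$ is the complete structure. Up to conjugacy, the $\rho_\ell$ are the representations near $\rho_0$ in which the meridians of $L$ are parabolic.
\item[(b)] With a suitable common fixed point placed at $\infty$, the elements $\lambda_j$ and $\mu_j$ act as affine maps with multipliers $\exp\ell_j$ and $\exp(-\frac12s_j(\ell)\ell_j)$, where $s_j$ is holomorphic. If $\ell_j=0$, then $s_j(\ell)$ is the ratio of translations $-2\mu_j/\lambda_j$. In particular $\Im s_j(0)>0$.
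\item[(c)] Suppose that for each $j$ either $\ell_j=0$, or
\begin{equation}\label{e:fill}
(n_j+s_j(\ell))\,\ell_j=4\pi i
\end{equation}
with $n_j$ an even integer. For each $j$ of the second kind, put $n_j$ right-handed half-twists in the strands through $\Delta_j$ and delete $C_j$. Then $\rho_\ell$ is the holonomy of the complete structure on the resulting link.
\end{enumerate}
\end{thm}

Here (c) is Dehn filling along the slope $\mu_j-\frac12n_j\lambda_j$. Equation \eqref{e:fill} shows that $\Re s_j$ has the same effect as a number of right-handed half-twists.

If $A,B$ are the meridians generating $\pi_1\Delta_j$, then $\tr\rho_0(AB)=\pm2$. The sign is negative by \eqref{e:t1}, because $A$ and $B$ have distinct fixed points. So $\tr\rho_\ell(AB)=-2\cosh(\ell_j/2)$, and we may take
\begin{equation}\label{e:X}
X(C_j)=2\cosh(\ell_j/4).
\end{equation}

\begin{defn}
Let $T\subset D^2\times[0,1]$ be a tangle with two ends on each of $D^2\times\{0\}$ and $D^2\times\{1\}$. Identify these two discs to obtain a link in a standard solid torus, and add the core of the complementary solid torus. This last component is a belt, and the resulting link is the \emph{belted closure} of $T$. If it is hyperbolic, the number $s(0)$ associated with the belt is the \emph{shape} $\sigma(T)$.
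\end{defn}

\begin{prop}\label{p:sum}
Let $T_1,\dots,T_r$ be tangles with hyperbolic belted closures, and put $\sigma_j=\sigma(T_j)$. Let $L_m$ be obtained from $L$ by inserting $m$ consecutive copies of $T_j$ at $\Delta_j$, for each $j$. Then $L_m$ is hyperbolic for all large $m$. On the fundamental group of $N-\bigcup\Delta_j$ its holonomy agrees with $\rho_{\ell(m)}$, where $m\,\ell_j(m)\to4\pi i/\sigma_j$. Consequently
\begin{equation}\label{e:asym}
X(C_j)=2-\frac{\pi^2}{\sigma_j^2m^2}+o(m^{-2}).
\end{equation}
\end{prop}

\begin{proof}
Let $N_j'$ be the complement of the belted closure of $T_j$. Denote its disc by $\Delta_j'$, and the one-parameter family and function given by Theorem \ref{t:NZ} by $\rho'_j$ and $s_j'$. The complement $N_m$ of $L_m\cup C_1\cup\dots\cup C_r$ is obtained by cutting $N$ along each $\Delta_j$ and inserting a stack of $m$ copies of $N_j'$ cut along $\Delta_j'$. The meridian of $C_j$ in $N_m$ is the concatenation of one meridian from each of these $m+1$ pieces. We shall construct a hyperbolic structure on $N_m$ for every $\ell$ with non-zero coordinates in a neighbourhood of $0$ that does not depend on $m$.

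\emph{The compact part.} Truncate $N$ and the $N_j'$ along horospherical tori, so that the boundary curves of all the truncated discs have the same small length. Since a thrice-punctured sphere has a unique hyperbolic structure, the truncated discs $\Delta_j$ and $\Delta_j'$ have isometric neighbourhoods, which we identify. By the holonomy theorem \cite[I.1.7]{CEG}, $\rho_\ell$ and $\rho'_j(\ell_j)$ are the holonomies of hyperbolic structures on neighbourhoods of the truncated manifolds. Their developing maps converge smoothly on compact sets to the original ones as $\ell\to0$.

By \eqref{e:X}, both representations can be conjugated, continuously in $\ell$, so that the generators of $\pi_1\Delta_j=\pi_1\Delta_j'$ map to $M$ and $P(0,4\cosh^2(\ell_j/4))$. Near the disc, the two developing maps are then equivariant for the same representation, and are close to each other. Interpolate between them along geodesics, using a cut-off function, so as to make the developing map of $N_j'$ agree with that of $N$ on a smaller neighbourhood of the disc. For small $\ell$ the altered map is still a local diffeomorphism. The pieces can now be stacked isometrically, for any $m$. This gives a hyperbolic structure on a compact core of $N_m$.

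\emph{The ends.} The holonomy of each boundary torus fixes a point at infinity. For a component of $L_m$ this is the fixed point of the parabolic meridian. For $C_j$ it is the fixed point of $\lambda_j$ specified in Theorem \ref{t:NZ}(b); this is the same point in all the pieces, since it is determined by the multiplier $\exp\ell_j$. Place the point at $\infty$. Within each piece, the developed torus is close to a horosphere whose centre is close to this point, so it is transverse to the vertical lines. Vertical projection therefore gives the torus a similarity structure, and we extend the hyperbolic structure over the end by attaching vertical rays.

For a component of $L_m$ the holonomy consists of translations, so the end is a complete cusp. For $C_j$, put the other fixed point of $\lambda_j$ at $0$. The logarithmic holonomy of a loop on the torus is the integral of $dz/z$ along its developed image, and so it is additive over the pieces. It equals $\ell_j$ for the longitude, and $-\frac12\big(s_j(\ell)+ms_j'(\ell_j)\big)\ell_j$ for the meridian. Suppose that
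\begin{equation}\label{e:sumfill}
\big(s_j(\ell)+ms_j'(\ell_j)\big)\,\ell_j=4\pi i\qquad(1\le j\le r).
\end{equation}
Then, as in \cite[\S\S 4.4, 4.5]{Th}, the metric completion is a smooth hyperbolic manifold in which the meridians of the $C_j$ have been filled. This manifold is $S^3-L_m$.

\emph{The equations.} Put $\eta=1/m$ and $\ell=\eta y$. Then \eqref{e:sumfill} becomes
\[ y_j\big(s_j'(\eta y_j)+\eta\, s_j(\eta y)\big)=4\pi i . \]
At $\eta=0$ this has the non-degenerate solution $y_j=4\pi i/\sigma_j$. The implicit function theorem provides a nearby solution for all small $\eta$. Finally, \eqref{e:asym} follows from \eqref{e:X}.
\end{proof}

\section{A tangle that twists the wrong way}

Let $p,k$ be positive integers. Consider the plane graph with vertices $V_1,V_2,V_3,V_4$ and with
\begin{itemize}
\item $2p$ parallel edges $V_3V_4$;
\item $2k+1$ parallel edges $V_1V_3$, and $2k+1$ parallel edges $V_2V_4$;
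\item $2k$ parallel edges $V_1V_4$, and $2k$ parallel edges $V_2V_3$.
\end{itemize}
Draw it with $V_1$ at the top, $V_2$ at the bottom, $V_3$ on the left and $V_4$ on the right. It is the white graph of an alternating tangle $T_{p,k}$ running from left to right, with $V_1$ and $V_2$ as the regions above and below.

We may insert $T_{p,k}$ into a diagram at any belt across a black region. The effect on the white graph is to attach the graph above at two distinct vertices, so the diagram remains reduced, prime and alternating. The number of components is also unchanged. Indeed, deleting two consecutive parallel edges does not affect how the strands connect, and repeated deletion leaves only the two pendant edges $V_1V_3$ and $V_2V_4$, which represent kinks.

A twist region inserted at such a belt must be right-handed if the diagram is to remain alternating. The tangle $T_{p,k}$ acts in the opposite sense.

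\begin{prop}\label{p:T}
For suitable $p$ and $k$, the belted closure of $T_{p,k}$ is hyperbolic and its shape $\sigma$ satisfies $\frac\pi2<\arg\sigma<\frac{3\pi}4$.
\end{prop}

\begin{proof}
Take the diagram whose white graph is the complete graph on $V_1,\dots,V_4$. Beside each crossing $V_iV_j$ place a belt $C_{ij}$ through the regions $V_i$ and $V_j$. Then remove all the crossings except $V_1V_3$ and $V_2V_4$. The result is a fully augmented link $J$. The belted closure of $T_{p,k}$, with belt $C_{12}$, is obtained from $J$ by $2p$ right-handed half-twists at $C_{34}$ and $2k$ at each of $C_{13},C_{14},C_{23},C_{24}$.

We recall the hyperbolic structure of $J$ from \cite[Appendix]{La} and \cite[\S 2]{Pu}. Take a circle packing with one circle for each region, in which two circles are tangent if their regions share an edge or are joined by a belt. Add a dual circle orthogonal to each mutually tangent triple that bounds an interstice. The planes over all these circles bound a right-angled ideal polyhedron. Its double along the faces of the packing has boundary consisting of twelve thrice-punctured spheres. Gluing these in pairs, with a half-turn where a crossing remains, gives $S^3-J$.

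Write $R_{ijl}$ for the black region surrounded by $V_i,V_j,V_l$. The packing is the case $d=1$ of the following configuration:
\begin{itemize}
\item $V_1$ and $V_2$ are the lines $\Im z=\pm\frac12$;
\item $R_{123},V_3,V_4,R_{124}$ are the circles of diameter $1$ centred at $0$, $1$, $1+d$, $2+d$;
\item $R_{134}$ and $R_{234}$ are the small circles tangent to $V_3$, to $V_4$, and to $V_1$ or $V_2$ respectively.
\end{itemize}

Now let $d$ be slightly greater than $1$. Every tangency persists except that between $V_3$ and $V_4$, and we still have a dual circle orthogonal to each of the twelve triples. The planes over $V_3$ and $V_4$ are at distance $h$, where $\cosh h=2d^2-1$, that is, $d=\cosh(h/2)$. The polyhedron changes combinatorially in just one way: the ideal vertex between $V_3$ and $V_4$ becomes an edge of length $h$, along their common perpendicular. The two dual faces on this edge are congruent, since each is a quadrilateral with two right angles, at distance $h$, and two ideal vertices. All the gluings can therefore be made as before.

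We obtain an incomplete hyperbolic structure on $S^3-J$, whose holonomy tends to that of the complete structure as $d\to1$. The longitude of $C_{34}$ is a translation through distance $t=2h$. All the other cusps are complete, because each contains a cusp of one of the totally geodesic discs. So this structure belongs to the family of Theorem \ref{t:NZ}, with $\ell_{34}=t$ and all other parameters zero.

The cusp of $C_{12}$ is at $\infty$. It consists of two copies of the rectangle $[0,2+d]\times[-\frac12,\frac12]$. The meridian is a horizontal side, and the longitude consists of two vertical sides. Hence
\begin{equation}\label{e:shape}
s_{12}=i(2+d)=i\big(2+\cosh(t/4)\big).
\end{equation}
We have proved this for small real $t>0$. Both sides are holomorphic in $t$, so it holds for all small complex $t$.

Perform $2p$ right-handed half-twists at $C_{34}$, with $p$ large. By \eqref{e:fill} we have $t=4\pi i/(2p+s_{34})$, where $s_{34}$ is close to a fixed point of the upper half-plane. Thus $t$ is small and has positive real and imaginary parts. It follows that
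\[ \Re s_{12}=-\sinh(\Re t/4)\,\sin(\Im t/4)<0 , \]
while $s_{12}$ is close to $3i$. Fix such a $p$. As $k\to\infty$, the belted closure of $T_{p,k}$ is eventually hyperbolic, and its shape tends to this value of $s_{12}$. Any large $k$ will therefore do.
\end{proof}

From now on $T$ denotes one tangle $T_{p,k}$ given by Proposition \ref{p:T}, and we put $\kappa=-\pi^2/\sigma(T)^2$. The bounds on $\arg\sigma$ give
\begin{equation}\label{e:kappa}
\Re\kappa>0,\qquad\Im\kappa<0 .
\end{equation}
Reflection in the projection plane exchanges the two colours. So the mirror image $\overline T$ can be inserted at any belt across a white region. Its shape is $-\overline{\sigma(T)}$, and the corresponding constant is $\overline\kappa$.

\section{The knots}

Let $G_q$ be the standard diagram of the closure of the braid $(\sigma_1\sigma_2^{-1})^{4q}$. It represents a knot when $q$ is not divisible by $3$. Number the crossings of $G_1$ from $1$ to $8$ along the braid. The edge $E$ joining crossings $2$ and $3$ lies between two triangles, with corners $1,2,3$ and $2,3,4$. Call the black one $R$ and the white one $S$.

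Let crossing $6$ be the edge $ao$ of the white graph. Beside it add a new vertex $b$, one edge $c=ab$ and two parallel edges $bo$, so that $ao$, $ab$ and one edge $bo$ bound a face $R_1$. The new diagram again represents a knot, and $c$ satisfies $(*)$. Add five vertical circles:
\begin{itemize}
\item the belts $C_R$ and $C_S$ of Lemma \ref{l:edge};
\item the belts $C_a$ and $C_b$ across $R_1$, from $a$ to $o$ and from $b$ to $o$;
\item the braid axis $O$, over an arc that crosses the braid between crossings $8$ and $1$.
\end{itemize}

Adams \cite[Theorem 2.1]{Ad17} proved that a prime, non-split alternating link, other than a closed $2$--braid, becomes a hyperbolic link when vertical circles are added to a reduced alternating diagram, under the following conditions. The arcs must be disjoint; each must join two distinct regions with no common edge and meet the diagram minimally; and no two may join the same pair of regions. Our five circles satisfy these conditions. Let $N$ be the resulting hyperbolic link complement.

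Insert $m$ copies of $T$ at each of $C_R,C_a,C_b$, insert $m$ copies of $\overline T$ at $C_S$, and delete the four belts. We obtain a knot $K^m$ with an alternating diagram $D^m$, together with the axis $O$. By Proposition \ref{p:sum}, $K^m\cup O$ is hyperbolic for large $m$, and
\begin{equation}\label{e:four}
\begin{aligned}
X(C_R),\ X(C_a),\ X(C_b)&=2+\kappa m^{-2}+o(m^{-2}),\\
X(C_S)&=2+\overline\kappa\, m^{-2}+o(m^{-2}).
\end{aligned}
\end{equation}
We continue to write $R,S$ for the regions of $D^m$ beside $E$, and $R_1$ for the part of the old region $R_1$ that meets $c$. Lemmas \ref{l:edge} and \ref{l:cross} apply to $E$ and $c$, with the four belts pushed to the sides of the inserted tangles that face $E$ and $c$. The meridians that define $u_R$ and $z$ lie in the complement of the four discs. Hence, as $m\to\infty$, their holonomies converge to their holonomies in $N$.

\begin{prop}\label{p:edge}
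For $K^m\cup O$, the black label of $E$ is
\[ u_R=\frac12+\frac{i\,\Im\kappa}{4m^2}+o(m^{-2}). \]
In particular $\Im u_R<0$ for large $m$.
\end{prop}

\begin{proof}
By Lemma \ref{l:edge}, $u_R\big(X(C_R)\pm X(C_S)\big)=X(C_R)$. Now $u_R$ converges to a finite limit, since in $N$ the two meridians at each end of $E$ have distinct fixed points. In view of \eqref{e:four}, the sign must be $+$ for large $m$. Thus
\[ u_R=\frac12+\frac{X(C_R)-X(C_S)}{2\big(X(C_R)+X(C_S)\big)}, \]
and the result follows from \eqref{e:four} and \eqref{e:kappa}.
\end{proof}

\begin{prop}\label{p:cross}
For $K^m\cup O$ with $m$ large, the numbers $X,Y,W$ associated with $c$ satisfy \eqref{e:crit}, and $|W|^2>8$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:cross} to the region $R_1$, exchanging the names $a$ and $b$ if necessary. As $m\to\infty$, both $X$ and $Y$ tend to $2$, and $z$ tends to the corresponding point $z_0\ne0,\infty$ for $N$. So $W$ tends to $W_0=-1/z_0$. By \eqref{e:markov}, $W_0=2\pm2i$.

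To find the sign, consider the totally geodesic disc of $C_a$ in $N$. It has a lift that is invariant under $M$ and has $z_0$ on its boundary; this lift is the vertical plane over the line $\Im\zeta=\Im z_0$. The overpass passes through the disc and then reaches $c$, and the crossing arc is disjoint from the disc. Since the direction of the longitude has positive imaginary part, the lifted crossing arc lies on the side $\Im\zeta>\Im z_0$ of the plane. Its endpoint is $0$, so $\Im z_0\le0$. Therefore $W_0=2-2i$.

At $(X,Y,W)=(2,2,W_0)$, differentiating \eqref{e:markov} gives $dW=dX+dY$. So \eqref{e:four} yields $W=2-2i+2\kappa m^{-2}+o(m^{-2})$. Up to errors $o(m^{-2})$, we then have
\[ |W|^2=8+\frac{8(\Re\kappa-\Im\kappa)}{m^2},\qquad
|X|^2+|Y|^2=8+\frac{8\Re\kappa}{m^2},\qquad \Im(X\overline Y)=0 . \]
Both assertions now follow from \eqref{e:kappa}.
\end{proof}

\begin{note}
The signs can be checked against the known cases. If we use many ordinary half-twists in place of copies of $T$, then \eqref{e:fill} and \eqref{e:X} give $\Im X(C)>0$ for a belt $C$ across a black region. The imaginary part is reversed, and the two configurations behave as the conjectures predict.
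\end{note}

Fix $m$ so large that the inequalities in Propositions \ref{p:edge} and \ref{p:cross} hold, and let $\nu$ be the number of crossings of $D^m$. For $q$ not divisible by $3$, let $K_q$ be the preimage of $K^m$ in the $q$--fold cyclic cover of $S^3$ branched over $O$. This is a knot, with a reduced prime alternating diagram $D_q$ of $q\nu$ crossings. The diagram is obtained from $G_q$ by substituting tangles for the crossings numbered $1$, $4$ and $6$ modulo $8$. It contains $q$ copies of $E$ and $q$ copies of $c$, and each copy of $c$ satisfies $(*)$.

\begin{proof}[Proof of Theorem \ref{t:main} for the diagrams $D_q$]
The complement of $K_q$ covers the orbifold $S^3-K^m$ with cone angle $2\pi/q$ along $O$. By the hyperbolic Dehn surgery theorem \cite{Th}, this orbifold is hyperbolic for large $q$, and its holonomy converges to that of $K^m\cup O$ as $q\to\infty$. Hence the label of each copy of $E$, and the numbers $X,Y,W$ of each copy of $c$, converge to their values for $K^m\cup O$.

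Choose $\varepsilon>0$ smaller than both $1/\nu$ and the value of $-\Im u_R$ for $K^m\cup O$. For large $q$, all $q$ copies of $E$ have labels with imaginary part less than $-\varepsilon$. All $q$ copies of $c$ satisfy \eqref{e:crit}, and have $|w|=|W|^{-2}<\frac18$. By Corollary \ref{c:cover}, their crossing geodesics are not canonical edges. The knots $K_q$ are distinct, since their crossing numbers are distinct.
\end{proof}

\section{The other diagrams}

By the theorem of Menasco and Thistlethwaite \cite{MT}, every reduced alternating diagram of $K_q$ is obtained from $D_q$ by flypes. To finish the proof of Theorem \ref{t:main}, we check that the bad edges and crossings survive them.

\begin{prop}
Every diagram obtained from $D_q$ by flypes has $q$ edges with the same labels as the copies of $E$.
\end{prop}

\begin{proof}
We use two properties of $G_q$, both clear from the diagram. Two regions that are opposite at a crossing meet at no other crossing. The only regions sharing an edge with both of them are the other two regions at that crossing.

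Let $D$ be any prime diagram obtained from $G_q$ by substituting tangles in small discs about its crossings. A flype of $D$ is specified by a circle that passes through a crossing, from a region $F_1$ to the opposite region $F_2$, and returns through a third region $F_3$ after crossing two edges. Let $U$ be the disc containing the crossing. Then $F_1$ and $F_2$ meet $U$. If one of them lies inside $U$, then $F_3$ meets $U$, being adjacent to it. Otherwise $F_1,F_2$ are opposite regions of $G_q$, and $F_3$ meets $U$ by the two properties above. In a prime diagram two regions share at most one edge, so the two edges crossed also meet $U$. The circle can therefore be drawn inside $U$.

After turning the whole diagram over if necessary, the flype is thus an isotopy supported near $U$. It is trivial if $U$ contains a single crossing. In particular it produces another diagram of the same form. No tangle has been substituted at either end of a copy of $E$, so these edges and their crossing arcs are undisturbed, and their labels are unchanged.
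\end{proof}

\begin{prop}
Every diagram obtained from $D_q$ by flypes has $q$ crossings that satisfy $(*)$ and \eqref{e:crit}, and have $|w|<\frac18$.
\end{prop}

\begin{proof}
A flype induces a bijection between the crossings of two diagrams. This bijection preserves the signs of crossings and the circuits of the white graph. It also preserves crossing labels \cite[Corollary 7.1.1]{TT}.

For each copy of $c$, choose crossings $c_a=ao$ and $c_b=bo$ of $D_q$. Then $\{c,c_a,c_b\}$ is a circuit, and it is the only circuit containing both $c_a$ and $c_b$. For a triangle, this property is equivalent to $(*)$. Hence $(*)$ is preserved by flypes.

The belt $C_a$ is freely homotopic to the belt that encircles $c_a$ and passes through its two white regions. By \eqref{e:t1}, $X^2$ is therefore $\pm1/w$, where $w$ is the label of $c_a$ and the sign is determined by the sign of that crossing. The same holds for $Y^2$ and $c_b$, while $|W|^{-2}$ is the modulus of the label of $c$. So flypes preserve $|W|$ and the unordered pair $\{X^2,Y^2\}$. Inequality \eqref{e:crit} depends only on these.
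\end{proof}

Together with Corollary \ref{c:cover}, these two propositions complete the proof of Theorem \ref{t:main}. \qed

\section{Epilogue}

The construction takes several limits in succession, and we have not computed explicit values of $p,k,m,q$ or $\varepsilon$. It would be good to know the smallest counterexample to each conjecture.

Two related conjectures remain open. The first is the weak form of Conjecture \ref{c:SW}, that every crossing arc is isotopic to a geodesic \cite[Conjecture 5.11]{FKPs}. Theorem \ref{t:main} shows that the canonical decomposition cannot always supply these geodesics. The second is Thistlethwaite's conjecture, recorded in \cite{LP}, that crossing arcs have length at most $\log8$. Theorem \ref{t:main}(ii) shows that this bound fails for the cusp with meridian of length $1$. However, \cite{LP} measures length from the maximal cusp, and we do not settle that version.

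Finally, the edge labels that we have produced lie only slightly below the real axis. We do not know whether there is a universal lower bound for the imaginary parts of the edge labels of alternating diagrams. Such a bound would be the natural replacement for Conjecture \ref{c:TT}.

\begin{thebibliography}{99}

\bibitem{Ad85} C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 287 (1985), 645--656.

\bibitem{Ad17} C. Adams, \emph{Generalized augmented alternating links and hyperbolic volumes}, Algebr. Geom. Topol. 17 (2017); arXiv:1506.03026.

\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada and Y. Yamashita, \emph{Punctured torus groups and $2$-bridge knot groups I}, Lecture Notes in Math. 1909, Springer, 2007.

\bibitem{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111 (1987), 3--92.

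\bibitem{EP} D. Epstein and R. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem{FKP} D. Futer, E. Kalfagianni and J. Purcell, \emph{Symmetric links and Conway sums: volume and Jones polynomial}, Math. Res. Lett. 16 (2009); arXiv:0804.1542.

\bibitem{FKPs} D. Futer, E. Kalfagianni and J. Purcell, \emph{A survey of hyperbolic knot theory}, arXiv:1708.07201.

\bibitem{GMT} S. Garoufalidis, I. Moffatt and D. Thurston, \emph{Non-peripheral ideal decompositions of alternating knots}, preprint, 2016.

\bibitem{Gu} F. Gu\'eritaud, \emph{G\'eom\'etrie hyperbolique effective et triangulations id\'eales canoniques en dimension trois}, thesis, Universit\'e Paris-Sud, 2006.

\bibitem{GF} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. 10 (2006), 1239--1284.

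\bibitem{KPT} A. Kwon, B. Park and Y. H. Tham, \emph{Generalization of the Thistlethwaite--Tsvietkova method}, arXiv:2309.01282.

\bibitem{La} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. 88 (2004), 204--224.

\bibitem{LP} M. Lackenby and J. Purcell, \emph{Cusp volumes of alternating knots}, Geom. Topol. 20 (2016); arXiv:1410.6297.

\bibitem{MT} W. Menasco and M. Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. 138 (1993), 113--171.

\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{PT} K. Petersen and A. Tsvietkova, \emph{Geometric structures and $\mathrm{PSL}_2(\mathbb C)$ representations of knot groups from knot diagrams}, arXiv:2505.11779.

\bibitem{Pu} J. Purcell, \emph{An introduction to fully augmented links}, Contemp. Math. 541 (2011), 205--220.

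\bibitem{SW} M. Sakuma and J. Weeks, \emph{Examples of canonical decompositions of hyperbolic link complements}, Japan. J. Math. 21 (1995), 393--439.

\bibitem{SY} M. Sakuma and Y. Yokota, \emph{An application of non-positively curved cubings of alternating links}, arXiv:1612.06973.

\bibitem{TT} M. Thistlethwaite and A. Tsvietkova, \emph{An alternative approach to hyperbolic structures on link complements}, Algebr. Geom. Topol. 14 (2014); arXiv:1108.0510.

\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Ts} A. Tsvietkova, \emph{Determining isotopy classes of crossing arcs in alternating links}, arXiv:1411.0231.

\end{thebibliography}

\end{document}
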